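\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MC}{MAXCUT}
\DeclareMathOperator{\Real}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathsf S}
\newcommand{\Rel}{\mathsf D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ket}[1]{|#1\rangle}
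\newcommand{\bra}[1]{\langle#1|}
\allowdisplaybreaks[2]

\title{Sampling Quantum Local Hamiltonians:\\Tight Non-Adaptive Bounds and a de Finetti Theorem\\up to the Birthday Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much of a $k$-local Hamiltonian on $n$ qudits of dimension $d$ must be read to estimate its ground energy to additive error $\eps\binom nk$. For fixed $k$ and $d$, the number of qudits needed was known to lie between $\Omega(1/\eps^2)$ and $O(1/\eps^3)$ \cite{BW26}. We prove that $O(k^3d\log d/\eps^2)$ qudits suffice, for the ground energy and for the free energy at any temperature. For fixed $k$ and $d$, the ground energy therefore has sample complexity $\Theta(1/\eps^2)$ and non-adaptive query complexity $\Theta(1/\eps^4)$.

To control the sampling error of product states, we adapt the geometric argument of He \cite{He26} for MAX-CUT. To control entanglement, we prove a quantum de Finetti theorem that assumes no symmetry. For every state of $n$ qudits, there is a single fully separable state that agrees with it on a random set of $k$ qudits up to expected trace distance $O(k\sqrt{d\log k\log(dk)/n})$. Earlier theorems of this kind require $n\gg k^3$. The proof compares quantum conditional mutual information with its measured counterpart at a sequence of noise levels.

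We also show that such an approximation requires $n=\Omega(k^2d)$, and that for fixed $d$ our error bound is within a factor $O(\log k)$ of optimal for all $k$ and $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The optimum of a dense constraint satisfaction problem can be estimated from a random set of variables whose size depends only on the accuracy \cite{GGR98,AFKK03}. For many years the best bound on that size was $O(1/\eps^4)$ \cite{RV07,MS08}. He \cite{He26} recently reduced it to $O(1/\eps^2)$ for MAX-CUT and MAX-2CSP; see also \cite{BK26}. Bei and Wu \cite{BW26} obtained the same exponent for every fixed arity.

The quantum counterpart of constraint satisfaction is the \emph{local Hamiltonian problem} \cite{KSV02}. There are $n$ qudits of dimension $d$, and each set $S$ of $k$ qudits carries a Hermitian term $h_S$ of norm at most one. The goal is to estimate the smallest eigenvalue of the average of these terms, called the \emph{ground energy}, within $\eps$. A query returns the matrix of one term. The \emph{canonical estimator} samples a set of qudits and computes the ground energy of the Hamiltonian induced on them. It faces a difficulty that has no classical analogue. A sampled qudit has far fewer interaction partners than it had in the full system, so it can be more strongly entangled with each of them.

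Brand\~ao and Harrow \cite{BH13} showed that product states approximate the ground energy of dense Hamiltonians. Building on this, Bergamaschi \cite{Ber23} proved that $O(\log(1/\eps)/\eps^6)$ sampled qudits suffice for fixed $k$ and $d$. Bei and Wu \cite[Theorem~6]{BW26} improved this to $O(1/\eps^3)$. They also proved a lower bound of $\Omega(1/\eps^2)$ and left the gap open. Table~\ref{tab:bounds} lists the upper bounds.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Work & Sampled qudits & Query complexity\\
\midrule
\cite{Ber23} & $O(\log(1/\eps)/\eps^6)$ & $\widetilde O(1/\eps^{6k})$\\
\cite{BW26} & $O(1/\eps^3)$ & $O(1/\eps^{3k})$\\
\cite{BW26}, reading random terms & $O(1/\eps^3)$ & $O(1/\eps^5)$\\
This work & $O(1/\eps^2)$ & $O(1/\eps^4)$\\
\bottomrule
\end{tabular}
\caption{Estimating the ground energy, for fixed $k$ and $d$. The first two rows read every term of the sample. The last two read random terms, as in Section~\ref{sec:upper}.}
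\label{tab:bounds}
\end{table}

Our first result closes the gap. The bound is polynomial in $k$ and $d$, and it holds at every temperature.

\begin{theorem}[Informal statement for Theorems~\ref{thm:upper} and~\ref{thm:query-lower}]
The ground energy, or the free energy at any given temperature, can be estimated within $\eps$ from $O(k^3d\log d/\eps^2)$ random qudits, using $O(k^3d\log^2d/\eps^4)$ non-adaptive queries. For the ground energy, both exponents of $1/\eps$ are optimal.
\end{theorem}

Diagonal Hamiltonians include Ising models and Markov random fields. For these, Jain, Koehler and Mossel \cite{JKM18} proved that the free energy has sample complexity polynomial in $1/\eps$. Our theorem gives $O(1/\eps^2)$.

The main obstacle is to bound the entanglement visible to a random term. Such bounds are known as \emph{de Finetti theorems}. For a permutation-invariant state, the marginal on $k$ qudits is within $O(kd^2/n)$ of a separable state \cite{CKMR07}, and in fact within $O(kd/n)$ \cite{JWX26}. These results do not apply here. The term $h_S$ depends on the identities of the qudits in $S$, and symmetrizing the state erases those identities.

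Brand\~ao and Harrow \cite{BH13} gave the first de Finetti theorem without symmetry. Its error grows exponentially with $k$. Berta, Borderi, Fawzi and Scholz \cite[Theorem~2.5]{BBFS22} reduced the error to $k^{3/2}\operatorname{poly}(d)/\sqrt n$, which is nontrivial for $k\ll n^{1/3}$. Both theorems measure some qudits and approximate only the others. When the measured qudits are accounted for, the known error for the energy of a dense $k$-local Hamiltonian is $O_{k,d}(n^{-1/3})$ \cite{BH13,Ber23}. This is the origin of the exponent $3$ in \cite{BW26}. Our second result improves the dependence on both $k$ and $n$.

\begin{theorem}[Informal statement for Theorem~\ref{thm:definetti}]
For every state $\rho$ of $n$ qudits there is a fully separable state $\bar\sigma$ such that, for every $k\ge2$ and a uniformly random set $S$ of $k$ qudits,
$$
 \E_S\norm{\rho_S-\bar\sigma_S}_1=O\left(k\sqrt{\frac{d\log k\log(dk)}{n}}\right).
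$$
\end{theorem}

For example, consider a verifier that reads $o(\sqrt n/\log n)$ uniformly random qubits of an $n$-qubit proof. It may apply any joint measurement, chosen with knowledge of their positions. By the theorem, entangled proofs raise its maximum acceptance probability by only $o(1)$. If it reads $\sqrt n$ qubits, the birthday paradox lets it find both halves of an entangled pair. Our last result makes this obstruction quantitative.

\begin{theorem}[Informal statement for Theorem~\ref{thm:definetti-lower}]
There are states for which every fully separable approximation has error $\Omega(\min\{1,k/\sqrt n\})$, and states for which it has error $\Omega(\min\{1,k^2d/n\})$.
\end{theorem}

Thus the threshold for a de Finetti theorem without symmetry is $n=\widetilde\Theta(k^2d)$.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the arguments and their sources, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} proves the sampling and query upper bounds. It uses the de Finetti theorem, which is proved independently in Section~\ref{sec:definetti}. Section~\ref{sec:hard} constructs the hard states, and Section~\ref{sec:lower} derives the lower bounds.

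\section{Proof overview}\label{sec:overview}

\subsection{The $O(1/\eps^2)$ sampling bound}

Write $F(Q)$ for the normalized free energy of the Hamiltonian induced on a set $Q$, and $P(Q)$ for the same minimum restricted to product states. Then
\begin{equation}\label{eq:decomposition}
 |F(Q)-F([n])|\le|F(Q)-P(Q)|+|P(Q)-P([n])|+|P([n])-F([n])|.
\end{equation}
The outer terms measure the effect of entanglement. The middle term is a classical sampling error. For $|Q|=s$, we bound the expectation of each by $O(\sqrt{k^3d\log d/s})$.

\paragraph{Earlier approaches.}
Bergamaschi \cite{Ber23} treats the middle term with a weak regularity lemma. For MAX-CUT, He \cite{He26} takes a geometric route. After a spectral truncation, the optima of the graph and of the sample become minima of one function over two convex bodies. The coordinates are weighted by the adjacency matrix. With these weights the gradient is bounded, and the Hausdorff distance between the bodies is $O(1/\sqrt s)$ in every dimension. The distance is estimated through support functions, by symmetrization and contraction.

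Bei and Wu \cite{BW26} also compare support functions. They handle multilinear objectives by vector contraction and by halving the instance repeatedly. This bounds the middle term by $O_{k,d}(1/\sqrt s)$ at zero temperature. Their estimate involves the Frobenius norms of the terms, which can be as large as $d^{k/2}$.

\paragraph{Our approach.}
We follow He's comparison of convex bodies, and we take vector contraction and repeated halving from \cite{BW26}. We measure the distance between two points by their largest difference along a gradient of the energy. The energy is then Lipschitz by definition. By the minimax theorem, the one-sided Hausdorff distance is a maximum of sums with one summand for each qudit. Entropy changes the summands but not their Lipschitz constants, so the temperature disappears from the bound. After contraction we are left with random matrices of dimension $d^{k-1}$. Their operator norms depend only logarithmically on this dimension.

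\subsection{A de Finetti theorem without symmetry}

\paragraph{Earlier approaches.}
Conditioning on a random set of variables makes a few other random variables nearly independent \cite{Mon08,RT12}. This is known as \emph{pinning}. The quantum versions \cite{BH13,BBFS22} condition on measurement outcomes, and they incur two losses. First, a measured qudit is lost, so one can afford to measure only a few. Second, the chain rule bounds correlations only when one side has been measured. Each such bound is converted to trace distance, and the $k$ errors are then added. Adding their squares, as one does classically, would save a factor $\sqrt k$.

\paragraph{Our approach.}
To avoid the first loss, we measure a random set $R$ of random density. We then give \emph{every} qudit $i$ its conditional state given the outcomes on $R\setminus\{i\}$. For a random $k$-set $S$, these states change little if we also forget the outcomes on the rest of $S$. We can therefore analyze $S$ as if none of its qudits had been measured.

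To avoid the second loss, we need to bound the mutual information between unmeasured qudits. A fixed measurement can miss almost all of it. Suppose a fair bit decides whether a qubit is in a pure state or is flipped from it with probability $\eta$. The mutual information is $\Theta(\eta)$. If every outcome has positive probability on the pure state, then the outcome carries only $O(\eta^2)$.

Small eigenvalues cause this loss, and depolarizing noise removes them. Let $A^\beta$ be the qudit $A$ after noise of rate $\beta$, and let $X$ be the outcome of measuring $A$ itself. Lemma~\ref{lem:comparison} shows that
\begin{equation}\label{eq:overview-comparison}
 I(A^\beta;B\mid C)\le\frac{2d}{\beta}\,I(X;B\mid C)
\end{equation}
for all quantum systems $B$ and $C$. The proof writes relative entropy as an integral of quadratic minima. We expand each quadratic exactly and transfer its minimizer to the measured system by an unbiased estimator.

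The noise rate plays the role of the truncation threshold in \cite{He26}: a small threshold changes little, but it makes the second-order term large. Here we can afford only $\beta\approx1/k$, so one application of \eqref{eq:overview-comparison} would lose the factor we hoped to save. We therefore double the noise on the two qudits alternately, until nothing is left of them. Raising the noise on one qudit from $\alpha$ to $2\alpha$ changes an entropy by $O(\alpha\log(d/\alpha))$. This bounds the total information that measurements can reveal at that step. The other qudit has noise at least $\alpha$, so \eqref{eq:overview-comparison} costs $O(d/\alpha)$. The powers of $\alpha$ cancel, and there are only $O(\log k)$ steps.

\subsection{Hard states and lower bounds}

We divide the qudits into small entangled blocks. If the blocks have size about $n/k^2$, then a random $k$-set meets some block twice with constant probability. We construct a block of size $2r$ whose two-qudit marginals are $\Omega(1/\sqrt r)$ away, on average, from those of every separable state. This gives $\Omega(k/\sqrt n)$. Antisymmetric blocks of size $d$ give $\Omega(k^2d/n)$. The query lower bounds follow from those for MAX-CUT.

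\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge k\ge2$ and $d\ge2$. All systems are finite-dimensional. We write $\norm\cdot$ for the operator norm, $\norm\cdot_1$ for the trace norm, and $\tau$ for a maximally mixed state. The marginal of $\rho$ on $S$ is $\rho_S$. A state is \emph{fully separable} if it is a mixture of products of single-qudit states. We put
$$
 \Lambda=\lceil\log_2k\rceil\,\ln(ed^2k).
$$

\paragraph{Local Hamiltonians.}
An input consists of a Hermitian operator $h_S$ on the qudits of $S$, with $\norm{h_S}\le1$, for each $S\in\binom{[n]}k$. A query to $S$ returns $h_S$ and \emph{examines} the qudits of $S$. An algorithm is \emph{non-adaptive} if it chooses all queries before seeing any answer. For $|Q|\ge k$ and a temperature $\theta\ge0$, set
$$
 H_Q=\binom{|Q|}k^{-1}\sum_{S\in\binom Qk}h_S,\qquad
 F_\theta(Q)=\min_\rho\left\{\tr[H_Q\rho]-\frac{\theta}{|Q|}\Ent(\rho)\right\}.
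$$
Here $\rho$ ranges over states on $Q$, and $\Ent(\rho)=-\tr[\rho\ln\rho]$. Thus $F_0(Q)$ is the ground energy, and $F_\theta(Q)=-\frac\theta{|Q|}\ln\tr e^{-|Q|H_Q/\theta}$ for $\theta>0$. We write $P_\theta(Q)$ for the minimum over product states.

\paragraph{Quantum information.}
The relative entropy is $\Rel(\omega\Vert\nu)=\tr[\omega(\ln\omega-\ln\nu)]$. We write
$$
 \Ent(A\mid B)=\Ent(AB)-\Ent(B),\qquad I(A;B\mid C)=\Ent(A\mid C)-\Ent(A\mid BC).
$$
We use the chain rule, data processing, concavity of entropy, and the Araki--Lieb inequality $\Ent(B)\le\Ent(AB)+\Ent(A)$. We also use Pinsker's inequality $\norm{\omega-\nu}_1^2\le2\Rel(\omega\Vert\nu)$ and the mixing bound
\begin{equation}\label{eq:mixing}
 \Ent((1-\gamma)\omega+\gamma\nu)\le(1-\gamma)\Ent(\omega)+\gamma\Ent(\nu)+\gamma\ln(e/\gamma).
\end{equation}
See \cite{Wil17} for these facts.

\paragraph{Measurement and noise.}
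For a Haar-random unit vector $v\in\mathbb C^d$, the mean of $(\ket v\bra v)^{\otimes t}$ is the sum of the $t!$ permutation operators divided by $d(d+1)\cdots(d+t-1)$. By Carath\'eodory's theorem, finitely many unit vectors $v_x$ with probabilities $\pi_x>0$ reproduce this mean for $t=3$, and hence for all $t\le3$. We always measure a qudit with the operators $M_x=d\pi_x\ket{v_x}\bra{v_x}$. The channel that outputs the outcome is denoted by $\cM$.

Given a state $\rho$ of $n$ qudits, let $X=(X_1,\ldots,X_n)$ be the outcomes of measuring all of them. For disjoint sets $S$ and $U$, let $\rho_{S|X_U}$ be the state that $S$ would have if only $U$ were measured and the outcomes were $X_U$. For $U'\subseteq U$,
\begin{equation}\label{eq:tower}
 \E[\rho_{S|X_U}\mid X_{U'}]=\rho_{S|X_{U'}}.
\end{equation}
The depolarizing channel is $\cN_\beta(\omega)=(1-\beta)\omega+\beta\tr[\omega]\tau$. A superscript $\beta$ on a set of qudits means that $\cN_\beta$ has been applied to each of them.

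\paragraph{Contraction and concentration.}
Below, the variables $\Xi_i$ and $\Xi_{ia}$ are independent uniform signs.

\begin{proposition}[Vector contraction \cite{Mau16}]\label{prop:contraction}
Let $\cG$ be a nonempty compact set of tuples $(g_i)_i$ of vectors in $\mathbb R^D$. If $\varphi:\mathbb R^D\to\mathbb R$ is $1$-Lipschitz in the Euclidean norm, then
$$
 \E\max_{g\in\cG}\sum_i\Xi_i\varphi(g_i)\le\sqrt2\,\E\max_{g\in\cG}\sum_{i,a}\Xi_{ia}g_{ia}.
$$
\end{proposition}

\begin{proposition}[Matrix concentration \cite{Tro12}]\label{prop:matrix}
Let all matrices below be Hermitian and $D\times D$.
\begin{enumerate}[label=(\alph*)]
\item If $\sum_iA_i^2\preceq v\one$, then $\E\tr\exp(\lambda\sum_i\Xi_iA_i)\le De^{\lambda^2v/2}$ for every real $\lambda$.
\item If $Y_1,\ldots,Y_q$ are independent, $\E Y_i=0$ and $\norm{Y_i}\le2$, then $\Pr(\norm{\frac1q\sum_iY_i}\ge t)\le2De^{-qt^2/32}$ for every $t>0$.
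\end{enumerate}
\end{proposition}

\section{A quartic non-adaptive upper bound}\label{sec:upper}

\begin{theorem}[Query upper bound]\label{thm:upper}
For every $\theta\ge0$ and $0<\eps\le1$, a randomized non-adaptive algorithm estimates $F_\theta([n])$ within $\eps$ with probability at least $2/3$. It examines $O(k^3d\ln d/\eps^2)$ qudits and makes $O(k^3d\ln^2d/\eps^4)$ queries. The implied constants are absolute.
\end{theorem}

The algorithm is the canonical estimator, except that it reads only random terms of the sample. For MAX-CUT, this way of saving queries is recorded in \cite{GMRS22}.

\begin{center}
\begin{minipage}{0.94\linewidth}
\hrule\smallskip
\textbf{Algorithm 1} Estimator for Theorem~\ref{thm:upper}, with $C$ a large absolute constant.
\begin{itemize}[leftmargin=1.5em,itemsep=2pt,topsep=4pt]
\item Put $s=\min\{n,\lceil Ck^3d\ln d/\eps^2\rceil\}$ and $q=\lceil Cs\ln d/\eps^2\rceil$.
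\item Draw a uniformly random $s$-set $Q\subseteq[n]$.
\item Query independent uniformly random $k$-sets $S_1,\ldots,S_q\subseteq Q$.
\item With $\widehat H=\frac1q\sum_th_{S_t}$, return the minimum of $\tr[\widehat H\rho]-\theta\Ent(\rho)/s$ over states on $Q$.
\end{itemize}
\smallskip\hrule
\end{minipage}
\end{center}

Its correctness rests on the following estimate.

\begin{theorem}\label{thm:sampling}
There is an absolute constant $C_0$ such that, for $k\le s\le n$, every $\theta\ge0$, and a uniformly random $s$-set $Q$,
$$
 \E|F_\theta(Q)-F_\theta([n])|\le C_0\sqrt{k^3d\ln d/s}.
$$
\end{theorem}

We fix $\theta$, omit it from the notation, and bound the terms of \eqref{eq:decomposition} in turn.

\subsection{The cost of discarding entanglement}

\begin{lemma}\label{lem:meanfield}
For every $Q$ with $|Q|\ge k$, we have $0\le P(Q)-F(Q)\le32k\sqrt{d\Lambda/|Q|}$.
\end{lemma}
\begin{proof}
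The first inequality holds by definition. For the second, let $\rho$ attain $F(Q)$. Theorem~\ref{thm:definetti} gives a random product state $\sigma$ with $\E\Ent(\sigma)\ge\Ent(\rho)$ and
$$
 \E\tr[H_Q\sigma]-\tr[H_Q\rho]\le\E_S\norm{\rho_S-\E_\sigma\sigma_S}_1\le32k\sqrt{d\Lambda/|Q|}.
$$
The minimum $P(Q)$ is at most the expected objective value of $\sigma$.
\end{proof}

\subsection{The sampling error for product states}

\begin{lemma}\label{lem:product}
If $2k\le s\le n$ and $Q$ is a uniformly random $s$-set, then
$$
 \E|P(Q)-P([n])|\le60\sqrt{k^3d\ln(2d)/s}.
$$
\end{lemma}

We first analyze a step that keeps at least half of the qudits. Fix a set $V$ of size $N$ and an integer $m\ge2k$ with $N/2\le m\le N$. For a tuple $w=(w_i)_{i\in V}$ of Hermitian $d\times d$ matrices, write $w_S=\bigotimes_{i\in S}w_i$, and define
$$
 f(w)=\binom Nk^{-1}\sum_{S\in\binom Vk}\tr[h_Sw_S],\qquad
 g_i(w)=k\binom{N-1}{k-1}^{-1}\sum_{T\in\binom{V\setminus i}{k-1}}\tr_T[h_{T\cup i}\,w_T].
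$$
The gradient of $f$ with respect to $w_i$ is $g_i(w)/N$. Let
$$
 W=\Bigl\{w:\ w_i\succeq0\text{ and }\tr w_i\le2\text{ for all }i,\ \ \sum_i\tr w_i\le N\Bigr\},
$$
and let $\cG$ be the convex hull of $\{g(w):w\in W\}$. Both sets are compact and convex, and neither depends on the sample. For a Hermitian $d\times d$ matrix $a$, put
$$
 \varphi(a)=\min_\omega\{\tr[a\omega]-\theta\Ent(\omega)\},
$$
where $\omega$ ranges over qudit states. This function is $1$-Lipschitz in the operator norm, and hence in the Frobenius norm. For an $m$-set $Q\subseteq V$, define
$$
 \Delta(Q)=\max_{g\in\cG}\left\{\frac1N\sum_{i\in V}\varphi(g_i)-\frac1m\sum_{i\in Q}\varphi(g_i)\right\}.
$$
At zero temperature, the expression in braces is a difference of support functions. Thus $\Delta(Q)$ is a one-sided version of the Hausdorff distance in \cite[Lemma~4.7]{He26}, with directions given by $\cG$.

\begin{lemma}[Comparing the two minima]\label{lem:minima}
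For every $m$-set $Q\subseteq V$, we have $P(V)\le P(Q)+\Delta(Q)+k^2/(2m)$.
\end{lemma}
\begin{proof}
Let $\sigma=\bigotimes_{i\in Q}\sigma_i$ attain $P(Q)$. Set $y_i=(N/m)\sigma_i$ for $i\in Q$, and $y_i=0$ otherwise. Then $y\in W$ and $f(y)=\kappa\tr[H_Q\sigma]$, where
$$
 \kappa=\prod_{j=0}^{k-1}\frac{1-j/m}{1-j/N}\in\left[1-\frac{k^2}{2m},\,1\right].
$$
Hence the number $P'=f(y)-\frac\theta m\sum_{i\in Q}\Ent(\sigma_i)$ is at most $P(Q)+k^2/(2m)$.

Every tuple of states $z=(z_i)_{i\in V}$ lies in $W$. Integrating the gradient along the segment from $y$ to $z$ gives $f(z)-f(y)=\frac1N\sum_i\tr[g_i(z_i-y_i)]$ for some $g\in\cG$. Therefore
$$
 P(V)-P'\le\min_z\max_{g\in\cG}\left\{\frac1N\sum_{i\in V}\bigl(\tr[g_iz_i]-\theta\Ent(z_i)\bigr)-\frac1m\sum_{i\in Q}\bigl(\tr[g_i\sigma_i]-\theta\Ent(\sigma_i)\bigr)\right\}.
$$
The expression is continuous, convex in $z$, and affine in $g$. By the minimax theorem we may minimize over $z$ first, which turns the $i$-th summand of the first sum into $\varphi(g_i)$. The $i$-th summand of the second sum is at least $\varphi(g_i)$. So $P(V)-P'\le\Delta(Q)$.
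\end{proof}

\begin{lemma}[The expected distance]\label{lem:distance}
For a uniformly random $m$-set $Q\subseteq V$, we have $\E\Delta(Q)\le16\sqrt{k^3d\ln(2d)/m}$.
\end{lemma}
\begin{proof}
Let $Q'$ be an independent copy of $Q$. By Jensen's inequality,
$$
 \E\Delta(Q)\le\frac1m\E\max_{g\in\cG}\Bigl\{\sum_{i\in Q'\setminus Q}\varphi(g_i)-\sum_{i\in Q\setminus Q'}\varphi(g_i)\Bigr\}.
$$
Match the two difference sets by a uniformly random bijection, and condition on the resulting unordered pairs $\{i_t,j_t\}$, written with $i_t<j_t$. All orientations of the pairs are equally likely. The expression in braces thus becomes $\sum_t\Xi_t(\varphi(g_{i_t})-\varphi(g_{j_t}))$.

Let $(B_a)$ be an orthonormal basis of the Hermitian $d\times d$ matrices. We maximize the two halves of the sum separately and apply Proposition~\ref{prop:contraction} to each. A linear function has the same maximum on a set and on its convex hull, so
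\begin{equation}\label{eq:contracted}
 \E\Delta(Q)\le\frac{2\sqrt2}m\max_{J\subseteq V,\ |J|\le m}\E Z_J,\qquad
 Z_J=\max_{w\in W}\sum_{i\in J}\sum_a\Xi_{ia}\tr[B_ag_i(w)].
\end{equation}

Fix $J$. Expand $h_{T\cup i}=\sum_ah_{T,i,a}\otimes B_a$, with $h_{T,i,a}$ Hermitian. Then $\sum_ah_{T,i,a}^2=\tr_i[h_{T\cup i}^2]\preceq d\one$. Proposition~\ref{prop:matrix}(a) therefore applies to
$$
 \Gamma_T=\sum_{i\in J\setminus T}\sum_a\Xi_{ia}h_{T,i,a},
$$
with $D=d^{k-1}$ and $v=dm$. Writing $\E_T$ for the average over all $(k-1)$-subsets of $V$, we have
$$
 Z_J=\frac{kN}{N-k+1}\max_{w\in W}\E_T\tr[w_T\Gamma_T].
$$
The prefactor is at most $2k$. For $w\in W$ we have $w_T\succeq0$ and $\tr w_T\le2^{k-1}$. Also $\E_T\tr w_T\le1$, by Maclaurin's inequality for the numbers $\tr w_i$. Hence, for every $u>0$,
$$
 Z_J\le2k\left(u+2^{k-1}\E_T(\lambda_{\max}(\Gamma_T)-u)_+\right).
$$
Choose $u=\sqrt{2vk\ln(2d)}$ and $\lambda=u/v$. Since $x_+\le e^{\lambda x}/\lambda$,
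$$
 2^{k-1}\E(\lambda_{\max}(\Gamma_T)-u)_+\le\frac{(2d)^{k-1}}\lambda e^{-u^2/(2v)}\le\frac vu\le u.
$$
Thus $\E Z_J\le4ku$, and \eqref{eq:contracted} gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Generate $Q$ through nested uniformly random subsets of $[n]$ of sizes $\min\{2^js,n\}$, with $j$ decreasing to zero. Summing Lemmas~\ref{lem:minima} and~\ref{lem:distance} over the steps gives
\begin{equation}\label{eq:bias}
 P([n])-\E P(Q)\le55\sqrt{k^3d\ln(2d)/s}+k^2/s.
\end{equation}

It remains to control the fluctuations. Let $\sigma^*=\bigotimes_i\sigma_i^*$ attain $P([n])$, and put $c_i=\theta(\ln d-\Ent(\sigma_i^*))$. Replacing $\sigma_i^*$ by $\tau$ raises the energy by at most $2k/n$ and lowers the entropy term by $c_i/n$. So $0\le c_i\le2k$. The objective value of $\sigma^*$ on the sample is
$$
 U(Q)=\tr[H_Q\sigma_Q^*]+\frac1s\sum_{i\in Q}c_i-\theta\ln d.
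$$
We have $U(Q)\ge P(Q)$ and $\E U(Q)=P([n])$. Exchanging one element of $Q$ changes $U(Q)$ by at most $4k/s$.

Reveal the elements of $Q$ one at a time. The conditional laws of $Q$ for two choices of the next element are related by a transposition, which exchanges at most one element. Each of the $s$ increments of the Doob martingale of $U(Q)$ is therefore at most $4k/s$ in absolute value. It follows that $\Var U(Q)\le16k^2/s$, and
$$
 \E|P(Q)-P([n])|\le\E[U(Q)-P(Q)]+\E|U(Q)-P([n])|\le P([n])-\E P(Q)+\frac{4k}{\sqrt s}.
$$
Now apply \eqref{eq:bias} and $k^2/s\le\sqrt{k^3/s}$.
\end{proof}

\subsection{The sampling error for the free energy}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Both free energies lie within $1$ of $-\theta\ln d$, which settles the case $s<2k$. Otherwise, apply Lemma~\ref{lem:meanfield} to the outer terms of \eqref{eq:decomposition} and Lemma~\ref{lem:product} to the middle term. Since $\Lambda=O(k\ln d)$, the theorem follows.
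\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $s=n$, then $F(Q)=F([n])$. Otherwise Theorem~\ref{thm:sampling} and Markov's inequality give $\Pr(|F(Q)-F([n])|>\eps/2)\le2C_0/\sqrt C$. The output of Algorithm~1 differs from $F(Q)$ by at most $\norm{\widehat H-H_Q}$. Given $Q$, Proposition~\ref{prop:matrix}(b) shows that this exceeds $\eps/2$ with probability at most
$$
 2d^se^{-q\eps^2/128}\le2d^{s(1-C/128)}.
$$
For large $C$, the two failure probabilities add up to less than $1/3$.
\end{proof}

\section{A de Finetti theorem up to the birthday bound}\label{sec:definetti}

\begin{theorem}[De Finetti theorem without symmetry]\label{thm:definetti}
For every state $\rho$ of $n$ qudits there is a random product state $\sigma=\sigma_1\otimes\cdots\otimes\sigma_n$ with $\E\Ent(\sigma)\ge\Ent(\rho)$, whose mean $\bar\sigma=\E\sigma$ satisfies the following. For every $2\le k\le n$ and a uniformly random $k$-set $S$,
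$$
 \E_S\norm{\rho_S-\bar\sigma_S}_1\le32k\sqrt{\frac{d\Lambda}n}
 =32k\sqrt{\frac{d\lceil\log_2k\rceil\ln(ed^2k)}n}.
$$
\end{theorem}

The state is constructed as follows. Draw $p$ uniformly from $[0,1]$, and put each qudit in $R$ independently with probability $p$. Independently of $R$, draw the outcomes $X$. Set
\begin{equation}\label{eq:construction}
 \sigma_i=\rho_{i|X_{R\setminus i}}\qquad(i\in[n]).
\end{equation}
Leaving out a site's own observation is familiar from extrinsic information in coding theory, and our entropy calculation parallels the area theorem there \cite{AKB04}. Bergamaschi \cite{Ber23} observed that rounding by measurement can be made to increase entropy.

\subsection{Comparing noise with measurement}

\begin{lemma}[Measurement comparison]\label{lem:comparison}
Let $\omega$ be a state on $ABC$, where $A$ is a qudit, and let $X$ be the outcome of measuring $A$. For $0<\beta\le1$,
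$$
 I(A^\beta;B\mid C)\le\frac{2d}\beta\,I(X;B\mid C).
$$
\end{lemma}

Related comparisons of relative entropies through quadratic forms appear in \cite{GR22,BGSW24}. We need a version for the \emph{difference} of two relative entropies, because our information budget will be such a difference.

We first record the moments of an unbiased estimator. This is an operator-valued form of the variance calculation for classical shadows \cite{HKP20}.

\begin{lemma}\label{lem:shadow}
Let $y$ be an operator on $AY$ with $\tr_Ay=0$. Define operators on $Y$ by $y_x=(d+1)\bra{v_x}y\ket{v_x}$. Then
$$
 \sum_xM_x\otimes y_x=y,\qquad
 \sum_xM_x\otimes y_xy_x^\dagger\preceq yy^\dagger+2\,\one_A\otimes\tr_A[yy^\dagger].
$$
\end{lemma}
\begin{proof}
The second moment of the $v_x$ gives $\sum_xM_x\otimes y_x=y+\one_A\otimes\tr_Ay=y$.

Write $y=\sum_{a,b}\ket a\bra b\otimes y_{ab}$ and $Z=\tr_A[yy^\dagger]=\sum_{a,b}y_{ab}y_{ab}^\dagger$. The $(r,t)$ block of $\sum_xM_x\otimes y_xy_x^\dagger$ is
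$$
 d(d+1)^2\sum_{a,b,c,e}\E[v_rv_bv_c\bar v_t\bar v_a\bar v_e]\,y_{ab}y_{ce}^\dagger,
$$
where $v$ is Haar-random. The expectation is a sum over the six matchings of $\{r,b,c\}$ with $\{t,a,e\}$. The three matchings that pair $b$ with $a$ or $c$ with $e$ contribute zero, since $\sum_ay_{aa}=0$. The other three give
$$
 \sum_xM_x\otimes y_xy_x^\dagger=\frac{d+1}{d+2}\bigl(\one_A\otimes Z+yy^\dagger+K\bigr),\qquad K_{rt}=\sum_ay_{at}y_{ar}^\dagger.
$$
For any vector $\psi=\sum_r\ket r\otimes\psi_r$, Cauchy--Schwarz yields
$$
 \bra\psi K\ket\psi=\sum_{a,r,t}\langle y_{at}^\dagger\psi_r,\,y_{ar}^\dagger\psi_t\rangle
 \le\sum_{a,r,t}\norm{y_{at}^\dagger\psi_r}^2=\bra\psi\one_A\otimes Z\ket\psi.
$$
So $K\preceq\one_A\otimes Z$, which proves the claim.
\end{proof}

We also use a finite-dimensional form of Kosaki's variational formula \cite{Kos86}. For full-rank states $\omega,\nu$ and $u>0$, let
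$$
 G_u(\omega,\nu)=\min_z\left\{\tr[\omega(\one-z)(\one-z)^\dagger]+u^{-1}\tr[\nu z^\dagger z]\right\},
$$
where $z$ ranges over all operators. Then
\begin{equation}\label{eq:kosaki}
 \Rel(\omega\Vert\nu)=\int_0^\infty\left(\frac1{1+u}-G_u(\omega,\nu)\right)\frac{du}u.
\end{equation}
To verify this, let $(a_r,e_r)$ and $(b_t,f_t)$ be the eigenvalues and eigenvectors of $\omega$ and $\nu$. Minimizing separately over each entry $\bra{e_r}z\ket{f_t}$ gives $G_u=\sum_{r,t}|\langle e_r,f_t\rangle|^2a_rb_t/(ua_r+b_t)$. Now use
$$
 \int_0^\infty\left(\frac a{1+u}-\frac{ab}{ua+b}\right)\frac{du}u=a\ln\frac ab.
$$

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
By continuity we may assume that $\omega$ has full rank. Put $Y=BC$ and $\nu=\tau_B\otimes\omega_{AC}$. If a channel $\Phi$ maps $A$ to $A'$, then
$$
 I(A';B\mid C)=\Rel(\Phi\omega\Vert\Phi\nu)-\Rel(\omega_Y\Vert\nu_Y).
$$
Fix $u>0$ and write $G^*=G_u(\omega_Y,\nu_Y)$. By \eqref{eq:kosaki}, it suffices to prove
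\begin{equation}\label{eq:gain}
 G^*-G_u(\cN_\beta\omega,\cN_\beta\nu)\le\frac{2d}\beta\bigl(G^*-G_u(\cM\omega,\cM\nu)\bigr).
\end{equation}

Let $z_0$ attain $G^*$, and regard it as an operator on $AY$. The objective defining $G_u(\omega,\nu)$, evaluated at $z_0+y$, equals $G^*-2\ell(y)+\cQ(y)$, where
\begin{align*}
 \ell(y)&=\Real\tr[\omega y(\one-z_0)^\dagger]-u^{-1}\Real\tr[\nu z_0^\dagger y],\\
 \cQ(y)&=\tr[\omega yy^\dagger]+u^{-1}\tr[\nu y^\dagger y].
\end{align*}
Let $\bar y=\one_A\otimes\tr_A[y]/d$. This operator acts only on $Y$, so the optimality of $z_0$ gives $\ell(\bar y)=0$.

Define $\ell_0$ and $\cQ_0$ in the same way from the pair $(\tau_A\otimes\omega_Y,\tau_A\otimes\nu_Y)$. Then $\ell_0(y)=\ell(\bar y)=0$. The objective is linear in the pair of states, so the left side of \eqref{eq:gain} equals
\begin{equation}\label{eq:noisy-gain}
 \max_y\bigl\{2(1-\beta)\ell(y)-(1-\beta)\cQ(y)-\beta\cQ_0(y)\bigr\}.
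\end{equation}

Let $y$ attain this maximum, and put $y^\circ=y-\bar y$. Since $\tr_Ay^\circ=0$, we have $\cQ_0(y)=\cQ_0(y^\circ)+\cQ_0(\bar y)$. Also $\cQ(\bar y)=\cQ_0(\bar y)$, and therefore $\cQ(y^\circ)\le2\cQ(y)+2\cQ_0(\bar y)$.

Form the operators $y_x$ from $y^\circ$ as in Lemma~\ref{lem:shadow}. For real $c$, evaluate the objective defining $G_u(\cM\omega,\cM\nu)$ at $\sum_x\ket x\bra x\otimes(z_0+cy_x)$. Its constant term is $G^*$. Its linear term is
$$
 -2c\,\ell\Bigl(\sum_xM_x\otimes y_x\Bigr)=-2c\,\ell(y^\circ)=-2c\,\ell(y).
$$
By Lemma~\ref{lem:shadow}, applied to $y^\circ$ and to its adjoint, the coefficient of $c^2$ is
\begin{align*}
 \tr\Bigl[\omega\sum_xM_x\otimes y_xy_x^\dagger\Bigr]+u^{-1}\tr\Bigl[\nu\sum_xM_x\otimes y_x^\dagger y_x\Bigr]
 &\le\cQ(y^\circ)+2d\,\cQ_0(y^\circ)\\
 &\le2\cQ(y)+2d\,\cQ_0(y).
\end{align*}
Taking $c=\beta(1-\beta)/(2d)$, we obtain
$$
 \frac{2d}\beta\bigl(G^*-G_u(\cM\omega,\cM\nu)\bigr)
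 \ge2(1-\beta)\ell(y)-(1-\beta)^2\left(\frac\beta d\cQ(y)+\beta\cQ_0(y)\right).
$$
Since $\cQ$ and $\cQ_0$ are nonnegative, the right side is at least \eqref{eq:noisy-gain}. This proves \eqref{eq:gain}.
\end{proof}

\subsection{Pinning across noise levels}

\begin{lemma}[Quantum pinning]\label{lem:pinning}
Let $S$ be a uniformly random $k$-set. Independently, let $m$ be uniform on $\{0,\ldots,n-k\}$, and then let $U$ be a uniformly random $m$-subset of $[n]\setminus S$. Then
$$
 \E\Bigl\lVert\rho_{S|X_U}-\bigotimes_{i\in S}\rho_{i|X_U}\Bigr\rVert_1\le9k\sqrt{\frac{6d\Lambda}{n-k+1}}.
$$
\end{lemma}
\begin{proof}
Put $L=\lceil\log_2k\rceil$ and $\delta=2^{-L}$, so that $1/(2k)<\delta\le1/k$. We first bound the conditional mutual information of two noisy qudits.

Fix $0\le t\le k-2$. Let $i$ and $j$ be qudits, $T$ a $t$-set, and $U$ an $m$-set, chosen uniformly subject to being pairwise disjoint. Define
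$$
 J_m(\alpha,\beta)=\E\,I(i^\alpha;j^\beta\mid T^\delta X_U),\qquad
 J(\alpha,\beta)=\frac1{n-k+1}\sum_{m=0}^{n-k}J_m(\alpha,\beta).
$$
The function $J$ is symmetric in its arguments, and $J(1,1)=0$.

Fix $\delta\le\alpha\le1/2$. For $0\le m\le n-k+1$ and uniformly random disjoint $i,T,U$ with $|U|=m$, let
$$
 b_m=\E\bigl[\Ent(i^{2\alpha}T^\delta\mid X_U)-\Ent(i^\alpha T^\delta\mid X_U)\bigr].
$$
We have $\cN_{2\alpha}=\cN_\gamma\circ\cN_\alpha$ with $\gamma=\alpha/(1-\alpha)\le2\alpha$. On qudit $i$, the channel $\cN_\gamma$ sends a state $\omega_{iT}$ to $(1-\gamma)\omega+\gamma\,\tau\otimes\omega_T$. By subadditivity and Araki--Lieb, the entropy of $\tau\otimes\omega_T$ lies between $\Ent(\omega)$ and $\Ent(\omega)+2\ln d$. Concavity and \eqref{eq:mixing} then give
\begin{equation}\label{eq:budget}
 0\le b_m\le\gamma\ln(ed^2/\gamma)\le2\alpha\ln(ed^2k).
\end{equation}
The last step uses that $x\ln(ed^2/x)$ is increasing on $(0,1]$ and that $2\alpha>1/k$.

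Next, dilate $\cN_\gamma$ to an isometry from $i^\alpha$ to $i^{2\alpha}B$, and put $C=i^{2\alpha}T^\delta$. The system $BC$ is isometric to $i^\alpha T^\delta$. Hence the chain rule gives
\begin{align*}
 \E\,I(j^\beta;B\mid CX_U)&=J_m(\alpha,\beta)-J_m(2\alpha,\beta),\\
 \E\,I(X_j;B\mid CX_U)&=\E\bigl[\Ent(B\mid CX_U)-\Ent(B\mid CX_{U\cup j})\bigr]=b_{m+1}-b_m.
\end{align*}
For the last equality, note that $U\cup j$ is a uniformly random $(m+1)$-set disjoint from $i$ and $T$. Apply Lemma~\ref{lem:comparison} with $A=j$, separately for each value of $X_U$. For $0<\beta\le1$ we get
$$
 J_m(\alpha,\beta)-J_m(2\alpha,\beta)\le\frac{2d}\beta(b_{m+1}-b_m).
$$
The right side telescopes in $m$. By \eqref{eq:budget},
$$
 J(\alpha,\beta)-J(2\alpha,\beta)\le\frac\alpha\beta\cdot\frac{4d\ln(ed^2k)}{n-k+1}.
$$
Add the cases $\beta=\alpha$ and $\beta=2\alpha$. Since $J(2\alpha,\alpha)=J(\alpha,2\alpha)$, this gives
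$$
 J(\alpha,\alpha)-J(2\alpha,2\alpha)\le\frac{6d\ln(ed^2k)}{n-k+1}.
$$
Summing over the $L$ values $\alpha=\delta,2\delta,\ldots,1/2$, we conclude that
\begin{equation}\label{eq:cmi}
 J(\delta,\delta)\le\frac{6d\Lambda}{n-k+1}.
\end{equation}

Now list $S$ in random order as $i_1,\ldots,i_k$, and let $\tilde\rho=\cN_\delta^{\otimes k}(\rho_{S|X_U})$. The chain rule and \eqref{eq:cmi}, with $t=a-1$, give
$$
 \E\,\Rel\Bigl(\tilde\rho\,\Big\Vert\bigotimes_{i\in S}\tilde\rho_i\Bigr)
 =\sum_{a<b}\E\,I(i_a^\delta;i_b^\delta\mid i_1^\delta\cdots i_{a-1}^\delta X_U)
 \le\frac{3k^2d\Lambda}{n-k+1}.
$$
By the inequalities of Pinsker and Jensen, $\E\norm{\tilde\rho-\bigotimes_i\tilde\rho_i}_1\le k\sqrt{6d\Lambda/(n-k+1)}$.

Finally, we remove the noise. We have $\cN_\delta^{-1}=(\mathrm{id}-\delta\cN_1)/(1-\delta)$. Applying this map to one qudit of a Hermitian operator multiplies its trace norm by at most $(1+\delta)/(1-\delta)$. Over all $k$ qudits, the factor is at most $((k+1)/(k-1))^k\le9$.
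\end{proof}

\subsection{Completing the bound}

\begin{proof}[Proof of Theorem~\ref{thm:definetti}]
Let $\sigma$ be given by \eqref{eq:construction}. Recall that $\int_0^1\binom Nmp^m(1-p)^{N-m}\,dp=1/(N+1)$. So for any fixed set $S$, the size of $R\setminus S$ is uniform on $\{0,\ldots,n-|S|\}$. Given its size, $R\setminus S$ is a uniformly random subset of $[n]\setminus S$.

In particular, $R\setminus i$ is distributed as the set of predecessors of $i$ in a uniformly random order. Data processing and the chain rule give
$$
 \E\Ent(\sigma)=\sum_i\E\,\Ent(i\mid X_{R\setminus i})\ge\sum_i\E\,\Ent(i\mid R\setminus i)=\Ent(\rho).
$$

For the trace distance we may assume $k\le n/2$, since otherwise the claimed bound exceeds $2$. Draw $S$ independently of $R$ and $X$. Put $U=R\setminus S$, and $\sigma_i'=\rho_{i|X_U}$ for $i\in S$. By \eqref{eq:tower} and convexity,
\begin{equation}\label{eq:two-errors}
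 \E_S\norm{\rho_S-\bar\sigma_S}_1\le
 \E\Bigl\lVert\rho_{S|X_U}-\bigotimes_{i\in S}\sigma_i'\Bigr\rVert_1
 +\E\Bigl\lVert\bigotimes_{i\in S}\sigma_i'-\bigotimes_{i\in S}\sigma_i\Bigr\rVert_1.
\end{equation}
Lemma~\ref{lem:pinning} bounds the first term by $9\sqrt{12}\,k\sqrt{d\Lambda/n}$.

For the second term, let $a_m\in[0,\ln d]$ be the average of $\Ent(i\mid X_{U'})$ over qudits $i$ and $m$-sets $U'$ not containing $i$. By \eqref{eq:tower}, $\sigma_i'$ is the conditional mean of $\sigma_i$ given $S$, $R$ and $X_U$. For a uniformly random $i\in S$, it follows that
$$
 \E\,\Rel(\sigma_i\Vert\sigma_i')=\E\Ent(\sigma_i')-\E\Ent(\sigma_i)
 =\frac1{n-k+1}\sum_{m=0}^{n-k}a_m-\frac1n\sum_{m=0}^{n-1}a_m\le\frac{k-1}n\ln d.
$$
Relative entropy is additive on product states. By Pinsker's inequality, the second term of \eqref{eq:two-errors} is therefore at most $k\sqrt{2\ln d/n}\le k\sqrt{d\Lambda/(2n)}$. The theorem follows because $9\sqrt{12}+1/\sqrt2<32$.
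\end{proof}

\section{Hard states}\label{sec:hard}

Our hard states consist of many copies of a small block.

\begin{definition}
Let $G_0$ be an $r$-regular edge-transitive graph. A state $\psi$ with one qudit at each vertex is a \emph{block with gap $\zeta$} on $G_0$ if $\E_e\norm{\psi_e-\sigma_e}_1\ge\zeta$ for every fully separable $\sigma$. Here $e$ is a uniformly random edge of $G_0$.
\end{definition}

\begin{lemma}\label{lem:blocks}
There is a block with gap $1$ on $K_d$. For every power of two $r$, there is a block with gap $1/(15\sqrt r)$ on $K_{r,r}$.
\end{lemma}
\begin{proof}
On $K_d$ take the totally antisymmetric state, the standard example for de Finetti lower bounds \cite{CKMR07}. The swap of any two qudits has expectation $-1$ in this state. It has nonnegative expectation in every separable state.

On $K_{r,r}$, let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices on the first two levels of a qudit, extended by zero. Let $A$ be an $r\times r$ Hadamard matrix, so $\norm A=\sqrt r$. For a left vertex $i$ and a right vertex $j$, set
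$$
 O_{ij}=A_{ij}\mathsf X_i\mathsf X_j+(\mathsf Z_i+\mathsf Z_j)/\sqrt r,\qquad\norm{O_{ij}}\le3.
$$
Consider a product state, and let $x_l$ be the expectation of $\mathsf X_l$. The expectation of $\mathsf Z_l$ is at most $\sqrt{1-x_l^2}\le1-x_l^2/2$. With $l$ ranging over all $2r$ vertices, the average expectation of $O_{ij}$ is at most
$$
 \frac{\sqrt r}{r^2}\sum_l\frac{x_l^2}2+\frac1{r^{3/2}}\sum_l\left(1-\frac{x_l^2}2\right)=\frac2{\sqrt r}.
$$
By linearity, the same bound holds for fully separable states.

Now let $t=\arctan(1/(2\sqrt r))$, and take
$$
 \ket\psi=\exp\Bigl(-\frac{\mathrm it}2\sum_{i,j}A_{ij}\mathsf X_i\mathsf Y_j\Bigr)\ket{0\cdots0}.
$$
Measuring $\mathsf X$ on the left gives independent uniform signs $\Xi_i$. Given these signs, qudit $j$ is $\ket0$ rotated about the $\mathsf Y$ axis by the angle $t\sum_iA_{ij}\Xi_i$. Averaging over the signs gives
$$
 \langle\mathsf X_i\mathsf X_j\rangle=A_{ij}\sin t\cos^{r-1}t,\qquad\langle\mathsf Z_j\rangle=\cos^rt.
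$$
Measuring $\mathsf Y$ on the right shows in the same way that $\langle\mathsf Z_i\rangle=\cos^rt$. Since $\cos^rt=(1+1/(4r))^{-r/2}\ge e^{-1/8}$,
$$
 \langle O_{ij}\rangle=\left(\tan t+\frac2{\sqrt r}\right)\cos^rt\ge\frac{2.5\,e^{-1/8}}{\sqrt r}>\frac{2.2}{\sqrt r}.
$$
This exceeds the separable bound by at least $0.2/\sqrt r$. Dividing by $3$ gives the gap.
\end{proof}

\begin{lemma}\label{lem:birthday}
Suppose there is a block with gap $\zeta$ on an $r$-regular graph with at most $n$ vertices. Then there is a state $\rho$ of $n$ qudits such that, for every fully separable $\sigma$ and a uniformly random $k$-set $S$,
$$
 \E_S\norm{\rho_S-\sigma_S}_1\ge\frac\zeta{17}\min\left\{1,\frac{rk^2}n\right\}.
$$
\end{lemma}
\begin{proof}
Place as many disjoint copies of the block as possible, and put the remaining qudits in any state. The copies cover at least $n/2$ vertices. Their union $G$ is edge-transitive and has at least $nr/4$ edges.

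Let $Z$ count the edges of $G$ inside $S$. If $Z>0$, choose one of them uniformly. By edge-transitivity, it is a uniformly random edge of $G$. Partial trace does not increase the trace norm, so the left side of the claim is at least $\zeta\Pr(Z>0)$.

Put $x=rk^2/n$. Then $\mu=\E Z\ge\frac{nr}4\cdot\frac{k^2}{2n^2}=x/8$. Each edge meets at most $2r$ others, and the indicators of disjoint edges have nonpositive covariance. Since $2rk/n\le x\le8\mu$,
$$
 \E Z^2\le\mu+\mu\cdot\frac{2rk}n+\mu^2\le\mu+9\mu^2.
$$
Hence $\Pr(Z>0)\ge\mu^2/\E Z^2\ge\mu/(1+9\mu)\ge x/(8+9x)\ge\min\{1,x\}/17$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

\begin{theorem}[De Finetti lower bounds]\label{thm:definetti-lower}
For all $2\le k\le n$ and $d\ge2$, there is a state $\rho$ such that every fully separable $\sigma$ satisfies
$$
 \E_S\norm{\rho_S-\sigma_S}_1\ge\frac1{510}\min\left\{1,\frac k{\sqrt n}\right\}.
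$$
If $d\le n$, there is also a state for which the right side can be replaced by $\frac1{34}\min\{1,k^2d/n\}$.
\end{theorem}
\begin{proof}
Let $r$ be the largest power of two not exceeding $\max\{1,n/k^2\}$. Then $2r\le n$, $rk^2/n\ge1/2$, and $1/\sqrt r\ge\min\{1,k/\sqrt n\}$. Apply Lemma~\ref{lem:birthday} to the block on $K_{r,r}$. For the second claim use the block on $K_d$, whose degree is $d-1\ge d/2$.
\end{proof}

We turn to estimation, where we use the known bounds for MAX-CUT.

\begin{proposition}[{\cite[Theorem~4(b)]{BW26}; for queries, also \cite[Theorem~6.1]{He26}}]\label{prop:maxcut}
There are absolute constants $c,C>0$ with the following property. Let $\eps\le1/200$ and $n\ge C/\eps^2$. Suppose an algorithm uses pair queries to estimate $\MC(G)$ within $\eps n^2$, with probability at least $2/3$ on every $n$-vertex graph. Then it examines at least $c/\eps^2$ vertices in the worst case. If it is non-adaptive, it makes at least $c/\eps^4$ queries.
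\end{proposition}

\begin{theorem}[Estimation lower bounds]\label{thm:query-lower}
Let $\eps$ and $n$ be as in Proposition~\ref{prop:maxcut}. Every algorithm that estimates $F_0([n])$ within $\eps$ with probability at least $2/3$ examines $\Omega(1/\eps^2)$ qudits. If it is non-adaptive, it makes $\Omega(1/(k^2\eps^4))$ queries.
\end{theorem}
\begin{proof}
Given a graph $G$, let $\Pi_{ij}$ project onto the basis states in which exactly one of the qudits $i,j$ is $\ket0$. Set $h_S=-\binom k2^{-1}\sum_{ij\in E(G[S])}\Pi_{ij}$. Then $F_0([n])=-\MC(G)/\binom n2$. A query to $h_S$ can be answered with $\binom k2$ pair queries inside $S$. Now apply Proposition~\ref{prop:maxcut}.
\end{proof}

For fixed $k$, the bound on examined qudits was already noted in \cite{BW26}. Our last bound shows that the canonical estimator must also pay for $k$ and $d$.

\begin{proposition}\label{prop:canonical}
If $k\le s\le k^2(d-1)/4$, then there are inputs with arbitrarily large $n$ on which a uniformly random $s$-set $Q$ has $\E|F_0(Q)-F_0([n])|\ge1/11$.
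\end{proposition}
\begin{proof}
Divide the qudits into $k^2$ equal classes. If $S$ contains exactly one pair from a common class, let $h_S$ be the swap of that pair. Otherwise let $h_S=0$. Product states have nonnegative energy. Lemma~\ref{lem:meanfield} therefore gives $F_0([n])\ge-o(1)$ as $n\to\infty$.

On the sample, put each class with at most $d$ sampled members in an antisymmetric state, and put the other classes in any state. To compute the expected energy, order $Q$ at random and let $S$ consist of its first $k$ elements. As $n\to\infty$, the classes of the sampled qudits become independent and uniform. We work in this limit.

The number $Z$ of pairs in $S$ from a common class is a sum of pairwise independent indicators. Its mean is $\mu=\binom k2/k^2\in[1/4,1/2]$. Hence $\Pr(Z=1)\ge\E[Z-Z(Z-1)]\ge\mu-\mu^2\ge3/16$. Given $Z=1$, Markov's inequality shows that the class of the pair has more than $d$ sampled members with probability at most $s/(k^2(d-1))\le1/4$. Otherwise the swap has expectation $-1$. So
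$$
 \limsup_{n\to\infty}\E F_0(Q)\le\frac3{16}\left(-\frac34+\frac14\right)=-\frac3{32}<-\frac1{11}.\qedhere
$$
\end{proof}

\begin{remark}[The remaining gaps]
For fixed $k$ and $d$, Theorem~\ref{thm:definetti} and the zero-temperature case of Theorem~\ref{thm:upper} are tight up to constants. When $k$ and $d$ grow, three gaps remain. At small constant error, the sample size of the canonical estimator lies between $\Omega(k^2d)$ and $O(k^3d\log d)$. We do not know whether the factor $\Lambda$ in Theorem~\ref{thm:definetti} can be removed. Finally, our bounds locate the threshold $n=\widetilde\Theta(k^2d)$, but they do not determine how the error depends on $d$ when $n$ is far above it.
\end{remark}

\end{document}
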